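\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,amscd}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\splie}{\mathfrak{sp}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\title{Abelianization of Mapping Class Groups of Level Divisible by Four}
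\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an orientable surface of genus $g\ge 3$ with at most one puncture or boundary component, and let $\Mod(S,L)$ be its level-$L$ mapping class group. Perron, Putman and Sato computed the abelianization of $\Mod(S,L)$ for $L$ not divisible by $4$, and the remaining levels were left open. We compute it for every $L$ divisible by $4$, and more generally for every finite-index subgroup of $\Mod(S,2)$ that contains the Torelli group. This answers a question of Sato. We also determine the Picard group of the moduli space of curves of genus $g\ge5$ with level-$L$ structure for these levels, and we show that the quotient of $\Mod(S)$ by the commutator subgroup of the Torelli group is not residually finite.
\end{abstract}

\maketitle

\section{Introduction}
Fix $g\ge 3$. Throughout, $S$ is the closed orientable surface $S_g$, the surface $S_{g,1}$ with one puncture, or the surface $S_g^1$ with one boundary component. The mapping class group acts on $H=H_1(S;\ZZ)$, which gives an exact sequence
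\[1\to \II(S)\to \Mod(S)\xrightarrow{\ \rho\ }\Sp_{2g}(\ZZ)\to 1\]
with kernel the Torelli group. For a finite-index subgroup $\Gamma\le \Sp_{2g}(\ZZ)$ we put $\Mod(S,\Gamma)=\rho^{-1}(\Gamma)$. The basic example is the level-$L$ mapping class group
\[\Mod(S,L)=\rho^{-1}(\Sp_{2g}(\ZZ,L)),\qquad \Sp_{2g}(\ZZ,L)=\ker\bigl(\Sp_{2g}(\ZZ)\to\Sp_{2g}(\ZZ/L\ZZ)\bigr).\]
Homology has integer coefficients unless others are shown.

The groups $H_1(\Mod(S,\Gamma))$ are finite, by McCarthy \cite{McCarthy} and Hain \cite{Hain}. Farb \cite[Problem~5.23]{Farb} asked for the computation of $H_1(\Mod(S,L))$. For odd $L$ this was done by Putman \cite{PutmanAbel}, by Sato \cite{Sato} and, up to $2$-torsion, by Perron \cite{Perron}. Sato also treated $L=2$. Putman \cite[Theorem~H]{Picard} then treated all $L$ with $4\nmid L$ in genus $g\ge5$. The case $4\mid L$ is recorded as open in the historical note to \cite{PutmanAbel}. Our first theorem settles it.

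\begin{theorem}\label{thm: level}
Let $g\ge3$ and let $L$ be a positive multiple of $4$. Then
\[H_1(\Mod(S,L))\cong(\ZZ/2\ZZ)^{b}\oplus(\ZZ/L\ZZ)^{u+2g^2-g}\oplus(\ZZ/2L\ZZ)^{2g},\]
where
\[(b,u)=\begin{cases}
\bigl(2g^2+g,\ \binom{2g}{3}\bigr) & \text{if } S=S_g^1;\\[1mm]
\bigl(2g^2+g-1,\ \binom{2g}{3}\bigr) & \text{if } S=S_{g,1};\\[1mm]
\bigl(2g^2+g-1,\ \binom{2g}{3}-2g\bigr) & \text{if } S=S_g.
\end{cases}\]
Moreover, the surjection $H_1(\Mod(S,L))\to H_1(\Sp_{2g}(\ZZ,L))$ splits.
\end{theorem}
For $S=S_g^1$ and $L\equiv2\pmod 4$ this surjection does not split (Remark~\ref{rmk: 2 mod 4}), so the even levels fall into two different patterns.

The main task is to find which part of $H_1(\II(S))$ survives. Johnson \cite{JohnsonIII} described this group by an exact sequence
\[0\to B_2(S)\to H_1(\II(S))\xrightarrow{\ \tau\ }U\to0.\]
Here $\tau$ is the Johnson homomorphism, $U$ is $\wedge^3H/H$ for $S=S_g$ and $\wedge^3H$ otherwise, and $B_2(S)$ is a space of Boolean polynomials of degree at most $2$. We recall the details in Section~3. Let $\eps\in H_1(\II(S))$ be the class of the constant polynomial $1$. Sato showed that $\eps$ vanishes in $H_1(\Mod(S_g^1,2))$ and asked whether it vanishes at every even level; see \cite[\S1]{Picard}, where this is confirmed for $4\nmid L$ and $g\ge5$. Our second theorem gives a positive answer for all finite-index subgroups containing the Torelli group. We write $M_\Gamma$ for the coinvariants of a $\Gamma$-module $M$.

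\begin{theorem}\label{thm: general}
Let $g\ge3$ and let $\Gamma\le\Sp_{2g}(\ZZ)$ have finite index.
\begin{enumerate}
\item The class $\eps$ maps to zero in $H_1(\Mod(S,\Gamma))$.
\item If the image of $\Gamma$ in $\Sp_{2g}(\ZZ/2\ZZ)$ has odd order, then there is an exact sequence
\[0\to\ZZ/2\ZZ\xrightarrow{\ 1\mapsto\eps\ }H_1(\II(S))_\Gamma\to H_1(\Mod(S,\Gamma))\to H_1(\Gamma)\to0.\]
\item If $\Gamma\le\Sp_{2g}(\ZZ,2)$, then $\tau$ extends to a homomorphism $k_\Gamma\colon\Mod(S,\Gamma)\to U_\Gamma$, and the following square is a pullback of abelian groups:
\[\begin{CD}
H_1(\Mod(S,\Gamma)) @>{(\rho_*,\,k_\Gamma)}>> H_1(\Gamma)\oplus U_\Gamma\\
@VVV @VVV\\
H_1(\Mod(S,2)) @>>> H_1(\Sp_{2g}(\ZZ,2))\oplus U/2U.
\end{CD}\]
The horizontal maps are surjective, with kernel $B_2(S)/\langle1\rangle$.
\end{enumerate}
\end{theorem}
Part (3) gives an explicit abelianization map, whose three components are $\rho_*$, the map $k_\Gamma$ constructed in Lemma~\ref{lem: crossed}, and Sato's abelianization map at level $2$. If the image of $\Gamma$ in $\Sp_{2g}(\ZZ/2\ZZ)$ has even order, we do not determine the whole kernel of $H_1(\II(S))_\Gamma\to H_1(\Mod(S,\Gamma))$. We show that it contains the class of $\eps$ and is annihilated by $4$.

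The theorem has a consequence for subgroups that need not contain the Torelli group.

\begin{corollary}\label{cor: residual}
Let $g\ge3$. The intersection of all finite-index subgroups of $\Mod(S)/[\II(S),\II(S)]$ is the group $\{0,\eps\}$ of order $2$. In particular, this quotient is not residually finite, and every finite-index subgroup of $\Mod(S_g)$ contains an element of $\II(S_g)$ on which all Birman--Craggs homomorphisms are nonzero.
\end{corollary}
Nowak \cite{Nowak} recently proved that the quotient of $\Mod(S_g)$ by the third or any later term of the lower central series of $\II(S_g)$ is not residually finite. The corollary covers the second term.

Let $\mathcal M_g(L)$ and $\mathcal A_g(L)$ be the moduli spaces of complex curves and of principally polarized abelian varieties with level-$L$ structure. Let $\lambda\in H^2(\Sp_{2g}(\ZZ);\ZZ)$ be the first Chern class of the Hodge bundle. We use the same letter for its pullbacks, and for the homomorphisms on $H_2$ given by evaluating them.

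\begin{theorem}\label{thm: Picard}
Let $g\ge3$. For every finite-index subgroup $\Gamma\le\Sp_{2g}(\ZZ,2)$ we have
\[\lambda\bigl(H_2(\Gamma)\bigr)=2\ZZ\qquad\text{and}\qquad\lambda\bigl(H_2(\Mod(S,\Gamma))\bigr)=4\ZZ.\]
If $L$ is a positive multiple of $4$, then the following hold.
\begin{enumerate}
\item For $g\ge5$,
\[\Pic(\mathcal M_g(L))\cong H^2(\Mod(S_g,L);\ZZ)\cong\ZZ\oplus H_1(\Mod(S_g,L)),\]
and modulo torsion $\lambda$ is four times a generator.
\item For $g\ge4$,
\[\Pic(\mathcal A_g(L))\cong H^2(\Sp_{2g}(\ZZ,L);\ZZ)\cong\ZZ\oplus H_1(\Sp_{2g}(\ZZ,L)),\]
and modulo torsion $\lambda$ is twice a generator.
\end{enumerate}
\end{theorem}
Together with Proposition~\ref{prop: adjoint}, these results remove the hypothesis $4\nmid L$ from all of Theorems~A--H of \cite{Picard}. The argument given there uses the vanishing of $H_2(\Sp_{2g}(\ZZ/L\ZZ))$, and this group is $\ZZ/2\ZZ$ when $4\mid L$ by Funar--Pitsch \cite{FunarPitsch}.

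Our strategy comes from Zhong's computation \cite{Zhong} of the abelianization of the stabilizer of a mod $p$ homology class, for $p$ an odd prime. Zhong finds the image of the Torelli group by comparing the five-term exact sequences of two nested subgroups, using control of $H_2$ on the symplectic side \cite[Corollary~2.5 and Proposition~3.1]{Zhong}, and obtains characters from a crossed homomorphism. We compare $\Gamma$ with the level-$2$ group. The control of $H_2$ is now supplied by a theorem of Deligne \cite{Deligne}, which produces a class of signature $8$ in $H_2(\Gamma)$. By Rokhlin's theorem this class does not come from a surface bundle with trivialized boundary, and we show that the obstruction is exactly $\eps$.

We note that the relation between the vanishing of $\eps$ and the divisibility of $\lambda$ is due to Putman \cite{Picard}, in the case $4\nmid L$. Deligne's theorem was applied to second homology and signatures in \cite{FunarPitsch,BCRR}, and to the residual finiteness of groups related to mapping class groups in \cite{KRW,Nowak}.

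\medskip
\noindent\textbf{Outline.}
Section~2 contains the results on symplectic groups. Section~3 computes the boundary map in the five-term exact sequence, and proves Theorem~\ref{thm: general} and Corollary~\ref{cor: residual}. Section~4 deduces Theorem~\ref{thm: level}. Section~5 proves Theorem~\ref{thm: Picard}.

\section{Homology of congruence subgroups of symplectic groups}

We freely use the five-term exact sequence, the transfer, and the duality between homology and cohomology with coefficients; see \cite{Brown}. Let $\hat i$ be the intersection form on $H$, let $a_1,b_1,\dots,a_g,b_g$ be a symplectic basis, and let $T_y(x)=x+\hat i(y,x)y$ be the transvection along $y\in H$.

We will need the following facts, all valid for $g\ge3$.
\begin{enumerate}
\item The group $\Sp_{2g}(\ZZ)$ is perfect, and it surjects onto $\Sp_{2g}(\ZZ/L\ZZ)$.
\item By Mennicke \cite{Mennicke}, $\Sp_{2g}(\ZZ,L)$ is the normal closure of $T_{a_1}^L$ in $\Sp_{2g}(\ZZ)$.
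\item By Sato \cite{Sato}, for even $L$ we have
\begin{equation}\label{eq: H1 Sp}
H_1(\Sp_{2g}(\ZZ,L))\cong(\ZZ/L\ZZ)^{2g^2-g}\oplus(\ZZ/2L\ZZ)^{2g}.
\end{equation}
\item The preimage of $\Sp_{2g}(\ZZ)$ in the universal cover of $\Sp_{2g}(\mathbb R)$ is a central extension
\begin{equation}\label{eq: Deligne}
0\to\ZZ\to\widetilde{\Sp}_{2g}(\ZZ)\to\Sp_{2g}(\ZZ)\to1
\end{equation}
with class $\pm\lambda$. By Deligne \cite{Deligne}, every finite-index subgroup of $\widetilde{\Sp}_{2g}(\ZZ)$ contains the central subgroup $2\ZZ$.
\item Let $\splie_{2g}(R)$ be the symplectic Lie algebra over $R$, with the conjugation action. By Putman \cite[Theorem~G]{Picard},
\begin{equation}\label{eq: Putman adjoint}
H_1(\Sp_{2g}(\ZZ/L\ZZ);\splie_{2g}(\ZZ/L\ZZ))=0\qquad\text{if }4\nmid L.
\end{equation}
\end{enumerate}

We first restate Deligne's theorem in terms of homology.

\begin{proposition}\label{prop: Deligne}
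Let $g\ge3$ and let $\Gamma\le\Sp_{2g}(\ZZ)$ have finite index. Then there is a class $x_0\in H_2(\Gamma)$ with $\lambda(x_0)=2$.
\end{proposition}
\begin{proof}
Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in \eqref{eq: Deligne}. Its five-term exact sequence contains
\[H_2(\Gamma)\xrightarrow{\ \pm\lambda\ }\ZZ\to H_1(\widetilde\Gamma).\]
The abelian group $H_1(\widetilde\Gamma)$ is finitely generated, hence residually finite. If the image of $2\in\ZZ$ were nonzero, it would survive in a finite quotient of $\widetilde\Gamma$. The kernel of that quotient would be a finite-index subgroup of $\widetilde{\Sp}_{2g}(\ZZ)$ not containing $2\ZZ$, contrary to Deligne's theorem. So $2$ lies in the image of $\lambda$.
\end{proof}

A crossed homomorphism from a group $G$ to a $G$-module $M$ is a map $c$ with $c(fh)=c(f)+f\cdot c(h)$. The next lemma will be used twice.

\begin{lemma}\label{lem: normal}
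Let $c\colon G\to M$ be a crossed homomorphism, and let $N\vartriangleleft G$ act trivially on $M$. Then $c|_N$ is a homomorphism whose kernel is normal in $G$.
\end{lemma}
\begin{proof}
The first claim is clear. For $f\in G$ and $h\in N$ we have
\[c(fhf^{-1})=c(f)+f\cdot c(h)-fhf^{-1}\cdot c(f)=f\cdot c(h).\qedhere\]
\end{proof}

We now extend \eqref{eq: Putman adjoint} to all levels, as suggested by the computer calculations reported in \cite{Picard}. This result is not needed in the later sections.

\begin{proposition}\label{prop: adjoint}
Let $g\ge3$ and $L\ge2$. Then $H_1(\Sp_{2g}(\ZZ/L\ZZ);\splie_{2g}(\ZZ/L\ZZ))=0$.
\end{proposition}
\begin{proof}
Let $V=H\otimes\FF_2$. The module $\splie_{2g}(\FF_2)$ is isomorphic to the space of symmetric bilinear forms on $V$. Its dual is therefore isomorphic to the space $Q$ of homogeneous quadratic polynomials on $V$. We claim that
\begin{equation}\label{eq: H1 Q}
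H^1(\Sp_{2g}(\ZZ);Q)=0.
\end{equation}
Let $c\colon\Sp_{2g}(\ZZ)\to Q$ be a crossed homomorphism. Put $T=T_{a_1}$, $q=c(T)$ and $\ell=\hat i(a_1,-)\in V^*$, and let $W=\ker\ell$.

We first show that $q$ vanishes on $W$. Each $y\in W$ has a lift to $H$ that is orthogonal to $a_1$, and the transvection $T_y$ along this lift commutes with $T$. Hence
\[T_y\cdot q-q=T\cdot c(T_y)-c(T_y).\]
The right side vanishes on $W$, because $T$ fixes $W$ pointwise. So for $x,y\in W$ with $\hat i(x,y)=1$ we get $q(x)=q(x+y)$, and by symmetry $q(x)=q(y)$. For any two vectors of $W\setminus\langle a_1\rangle$ there is a vector of $W$ pairing nontrivially with both. Thus $q$ takes a constant value $e$ on $W\setminus\langle a_1\rangle$. The values of a quadratic polynomial on a three-dimensional $\FF_2$-vector space sum to zero. The subspace $\langle a_2,b_2,a_3\rangle$ gives $7e=0$, and $\langle a_1,a_2,b_2\rangle$ gives $q(a_1)+6e=0$. Hence $q|_W=0$.

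It follows that $q=\ell m$ for some $m\in V^*$, and
\[c(T^2)=q+T\cdot q=\ell\,(m+T\cdot m)=m(a_1)\,\ell^2.\]
Define a linear map $t\colon Q\to\FF_2$ by
\[t(p)=\sum_{j=1}^g\bigl(p(a_j+b_j)-p(a_j)-p(b_j)\bigr).\]
This is the value of the polar form of $p$ on the invariant bivector $\sum_j a_j\wedge b_j$, so $t$ is invariant. Then $t\circ c$ is a homomorphism from the perfect group $\Sp_{2g}(\ZZ)$ to $\FF_2$, and is zero. In particular $m(a_1)=t(\ell m)=0$, so $c(T^2)=0$. By Lemma~\ref{lem: normal} and Mennicke's theorem, $c$ vanishes on $\Sp_{2g}(\ZZ,2)$ and factors through $\Sp_{2g}(\FF_2)$. It is a coboundary by the dual of \eqref{eq: Putman adjoint} for $L=2$. This proves \eqref{eq: H1 Q}.

Now write $L=2^rn$ with $n$ odd, so that $\splie_{2g}(\ZZ/L\ZZ)=\splie_{2g}(\ZZ/2^r\ZZ)\oplus\splie_{2g}(\ZZ/n\ZZ)$. The first summand has a filtration with quotients $\splie_{2g}(\FF_2)$. By the dual of \eqref{eq: H1 Q} we get $H_1(\Sp_{2g}(\ZZ);\splie_{2g}(\ZZ/2^r\ZZ))=0$, and this group surjects onto $H_1(\Sp_{2g}(\ZZ/L\ZZ);\splie_{2g}(\ZZ/2^r\ZZ))$. On the second summand, the direct factor $\Sp_{2g}(\ZZ/2^r\ZZ)$ of $\Sp_{2g}(\ZZ/L\ZZ)$ acts trivially, and this factor is perfect. The five-term exact sequence then gives
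\[H_1(\Sp_{2g}(\ZZ/L\ZZ);\splie_{2g}(\ZZ/n\ZZ))\cong H_1(\Sp_{2g}(\ZZ/n\ZZ);\splie_{2g}(\ZZ/n\ZZ)),\]
which vanishes by \eqref{eq: Putman adjoint}.
\end{proof}

\section{The abelianization of $\Mod(S,\Gamma)$}

In this section we prove Theorem~\ref{thm: general} and Corollary~\ref{cor: residual}. We begin with the results of Johnson and Sato that we use.

Let $\Omega$ be the set of functions $q\colon H\otimes\FF_2\to\FF_2$ with $q(x+y)=q(x)+q(y)+\hat i(x,y)$. It is an affine space over $\FF_2$. Let $B_r$ be the space of polynomial functions $\Omega\to\FF_2$ of degree at most $r$. The Arf invariant is an element $\Arf\in B_2$. For $r=2,3$ define
\[B_r(S_g^1)=B_r,\qquad B_r(S_{g,1})=B_r/\langle\Arf\rangle,\qquad B_r(S_g)=\{\text{restrictions to }\Arf^{-1}(0)\text{ of elements of }B_r\}.\]
The constant $1$ is nonzero in each of these spaces. The restriction map $B_2\to B_2(S_g)$ has kernel $\langle\Arf\rangle$ by \cite[Lemma~14]{JohnsonBCJ}. With $b$ and $u$ as in Theorem~\ref{thm: level}, we therefore have
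\begin{equation}\label{eq: ranks}
B_2(S)/\langle1\rangle\cong(\ZZ/2\ZZ)^b\qquad\text{and}\qquad U\cong\ZZ^u.
\end{equation}
For $S=S_g$, the copy of $H$ in $\wedge^3H$ is the direct summand $H\wedge\sum_ja_j\wedge b_j$.

The Johnson homomorphism $\tau\colon\II(S)\to U$ and the Birman--Craggs--Johnson homomorphism $\sigma\colon\II(S)\to B_3(S)$ are surjective and equivariant. For $S=S_g$, the Birman--Craggs homomorphisms are the maps $f\mapsto\sigma(f)(q)$ with $\Arf(q)=0$ \cite{JohnsonBCJ}. Taking cubic terms identifies $B_3(S)/B_2(S)$ with $U/2U$. Johnson's theorem \cite{JohnsonIII} says that $(\tau,\sigma)$ is an isomorphism onto the fiber product:
\begin{equation}\label{eq: Johnson}
H_1(\II(S))\cong U\times_{U/2U}B_3(S).
\end{equation}
See also \cite[\S1]{BMP}. Johnson treats $S_g^1$ and $S_g$. The case of $S_{g,1}$ follows from that of $S_g^1$ by killing the boundary twist, whose class is $(0,\Arf)$. In these coordinates $\eps=(0,1)$. The surjections $\Mod(S_g^1)\to\Mod(S_{g,1})\to\Mod(S_g)$ send $\eps$ to $\eps$.

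From Sato's computation \cite{Sato} at level $2$ we need the following two statements, both for $g\ge3$. For the first, see also the discussion before Theorem~H in \cite{Picard}.
\begin{enumerate}
\item[(S1)] If $p\in B_2$ and the class $(0,p)$ maps to zero in $H_1(\Mod(S_g^1,2))$, then $p$ is constant.
\item[(S2)] The group $H_1(\Mod(S_g^1,2))$ has exponent $8$.
\end{enumerate}

For a finite-index subgroup $\Gamma\le\Sp_{2g}(\ZZ)$, the extension $1\to\II(S)\to\Mod(S,\Gamma)\to\Gamma\to1$ has the five-term exact sequence
\begin{equation}\label{eq: five term}
H_2(\Mod(S,\Gamma))\to H_2(\Gamma)\xrightarrow{\ d_\Gamma\ }H_1(\II(S))_\Gamma\to H_1(\Mod(S,\Gamma))\to H_1(\Gamma)\to0.
\end{equation}
It is natural with respect to inclusions of subgroups $\Gamma$ and to the surjections $\Mod(S_g^1)\to\Mod(S)$. Our aim is to compute $d_\Gamma$. We start with its target.

\begin{lemma}\label{lem: coinvariants}
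Let $g\ge3$.
\begin{enumerate}
\item For $\Gamma\le\Sp_{2g}(\ZZ,2)$ we have $H_1(\II(S))_\Gamma\cong U_\Gamma\times_{U/2U}B_3(S)$. In particular, $\eps$ is nonzero in $H_1(\II(S))_\Gamma$.
\item For $\Gamma=\Sp_{2g}(\ZZ,L)$ we have $U_\Gamma=U/LU$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $\Gamma$ acts trivially on $\Omega$, hence on $B_3(S)$. So for $\gamma\in\Gamma$ and $(v,p)$ in \eqref{eq: Johnson} we have $\gamma\cdot(v,p)-(v,p)=(\gamma v-v,0)$. Every $v\in U$ occurs as a first coordinate, and the claim follows.

(2) The group $\Gamma$ acts trivially on $U/LU$. Conversely, take three distinct vectors of the symplectic basis. For one of them, say $x$, the dual basis vector $x'$ is not among the three. Call the other two $y$ and $z$. Then $T_x^L$ fixes $y$ and $z$, and
\[T_x^L\cdot(x'\wedge y\wedge z)-x'\wedge y\wedge z=\pm L\,x\wedge y\wedge z.\]
Hence $LU$ maps to zero in $U_\Gamma$.
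\end{proof}

Morita \cite{Morita} extended $\tau$ to a crossed homomorphism on the mapping class group with values in $\frac12U$. We use the standard construction of such an extension from a lift of $-I$ (compare \cite[\S2]{Nowak}), and check that it takes integral values at level $2$. For $\Gamma=\Sp_{2g}(\ZZ,L)$, the resulting map $k_\Gamma$ is a version of the mod $L$ Johnson homomorphism of \cite{BFP,Perron,Sato}.

\begin{lemma}\label{lem: crossed}
Let $g\ge3$. There is a crossed homomorphism $\kappa\colon\Mod(S)\to U$ such that $\kappa|_{\II(S)}=2\tau$ and $\kappa(\Mod(S,2))\subset2U$. Consequently, for $\Gamma\le\Sp_{2g}(\ZZ,2)$, the map $\kappa/2$ induces a homomorphism
\[k_\Gamma\colon\Mod(S,\Gamma)\to U_\Gamma\]
that extends $\tau$.
\end{lemma}
\begin{proof}
Choose $g$ disjoint one-holed tori in $S$, the $j$-th containing curves $\alpha_j,\beta_j$ that meet once and represent $a_j,b_j$. Put
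\[\iota=\prod_{j=1}^g(T_{\alpha_j}T_{\beta_j})^3,\]
where $T_\alpha$ denotes the Dehn twist about a curve $\alpha$. The $j$-th factor is central in the mapping class group of the $j$-th torus and acts on its homology by $-I$. So $\rho(\iota)=-I$, and $\iota$ commutes with $T_{\alpha_1}$.

As $-I$ is central, the commutator $[f,\iota]=f\iota f^{-1}\iota^{-1}$ lies in $\II(S)$ for every $f\in\Mod(S)$. Define $\kappa(f)=\tau([f,\iota])$. The identity $[fh,\iota]=f[h,\iota]f^{-1}[f,\iota]$ and the equivariance of $\tau$ show that $\kappa$ is a crossed homomorphism. Since $-I$ acts on $U$ by $-1$, for $f\in\II(S)$ we have
\[\kappa(f)=\tau(f)+\tau(\iota f^{-1}\iota^{-1})=2\tau(f).\]

The group $\Mod(S,2)$ acts trivially on $U/2U$. By Lemma~\ref{lem: normal}, the set of $f\in\Mod(S,2)$ with $\kappa(f)\in2U$ is a normal subgroup of $\Mod(S)$. It contains $\II(S)$, and it contains $T_{\alpha_1}^2$ because $\kappa(T_{\alpha_1}^2)=0$. By Mennicke's theorem it is all of $\Mod(S,2)$.

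Finally, $U$ is torsion-free, so $\kappa/2$ is a crossed homomorphism $\Mod(S,2)\to U$. Its restriction to $\Mod(S,\Gamma)$ becomes a homomorphism after passing to $U_\Gamma$.
\end{proof}

The next lemma is a well-known consequence of Rokhlin's theorem. We include the proof because the boundary component matters in it.

\begin{lemma}\label{lem: Rokhlin}
For every $y\in H_2(\Mod(S_g^1,2))$, the integer $\lambda(y)$ is divisible by $4$.
\end{lemma}
\begin{proof}
Represent $y$ by a homomorphism $\pi_1(X)\to\Mod(S_g^1,2)$, where $X$ is a closed connected oriented surface. By \cite{EarleSchatz}, this is the monodromy of a smooth $S_g^1$-bundle over $X$ with trivialized boundary. Gluing in $X\times D^2$ gives a closed oriented $4$-manifold $E$ that fibers over $X$ with fiber $S_g$. The signature formula \cite{Atiyah,Meyer} gives
\[\sign(E)=\pm4\lambda(y).\]

We claim that $E$ is spin. Let $T^v$ be the vertical tangent bundle of $E$, and let $P\to E$ be its unit circle bundle. Then $P$ fibers over $X$ with fiber the unit tangent bundle $F$ of $S_g$. A fixed unit tangent vector at the center of $D^2$ gives a section of $P\to X$.

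Choose a spin structure on $S_g$, that is, a class $\xi\in H^1(F;\FF_2)$ that is nonzero on the circle fibers. Spin structures correspond equivariantly to elements of $\Omega$ \cite{JohnsonSpin}, so the monodromy fixes $\xi$. The Serre spectral sequence of $P\to X$ gives an exact sequence
\[H^1(P;\FF_2)\to H^1(F;\FF_2)^{\pi_1(X)}\to H^2(X;\FF_2)\to H^2(P;\FF_2),\]
and the last map is injective because there is a section. So $\xi$ extends to a class on $P$ that is nonzero on the circle fibers of $P\to E$. By the Gysin sequence, $w_2(T^v)=0$. Since $w_2(X)=0$, we conclude that $w_2(E)=0$.

By Rokhlin's theorem \cite{Rokhlin}, the signature of a closed smooth spin $4$-manifold is divisible by $16$. Hence $4$ divides $\lambda(y)$.
\end{proof}

We can now compute the boundary map. This is the main step of the paper.

\begin{proposition}\label{prop: boundary}
Let $g\ge3$ and let $\Gamma\le\Sp_{2g}(\ZZ,2)$ have finite index. Then $\lambda(H_2(\Gamma))=2\ZZ$, and
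\[d_\Gamma(x)=\frac{\lambda(x)}{2}\,\eps\qquad\text{for all }x\in H_2(\Gamma).\]
In particular, the image of $d_\Gamma$ is $\{0,\eps\}\cong\ZZ/2\ZZ$.
\end{proposition}
\begin{proof}
The formula for $S_g^1$ implies the formula for $S_{g,1}$ and $S_g$, by the naturality of \eqref{eq: five term}. So assume that $S=S_g^1$.

We first show that $d_\Gamma$ takes values in $\{0,\eps\}$. Using Lemma~\ref{lem: coinvariants}, write $d_\Gamma(x)=(v,p)$ with $v\in U_\Gamma$ and $p\in B_3$. This class vanishes in $H_1(\Mod(S,\Gamma))$. Applying $k_\Gamma$ gives $v=0$, and hence $p\in B_2$. Now consider the following part of the map from \eqref{eq: five term} to the corresponding sequence at level $2$:
\[\begin{CD}
H_2(\Gamma) @>{d_\Gamma}>> H_1(\II(S))_\Gamma @>>> H_1(\Mod(S,\Gamma))\\
@VVV @VVV @VVV\\
H_2(\Sp_{2g}(\ZZ,2)) @>>> H_1(\II(S))_{\Sp_{2g}(\ZZ,2)} @>>> H_1(\Mod(S,2)).
\end{CD}\]
It shows that $(0,p)$ vanishes in $H_1(\Mod(S,2))$. By (S1), the polynomial $p$ is constant, as required.

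Next, suppose that $d_\Gamma(x)=0$. By exactness, $x$ lifts to $H_2(\Mod(S,\Gamma))$, and $\Mod(S,\Gamma)\le\Mod(S_g^1,2)$. Lemma~\ref{lem: Rokhlin} therefore gives the implication
\begin{equation}\label{eq: implication}
d_\Gamma(x)=0\quad\Longrightarrow\quad\lambda(x)\equiv0\pmod4.
\end{equation}
By Proposition~\ref{prop: Deligne} there is a class $x_0\in H_2(\Gamma)$ with $\lambda(x_0)=2$. By \eqref{eq: implication} we have $d_\Gamma(x_0)\neq0$, so $d_\Gamma(x_0)=\eps$.

Finally, let $x$ be arbitrary. If $d_\Gamma(x)=0$, then $\lambda(x)\equiv0\pmod4$. If $d_\Gamma(x)=\eps$, then $d_\Gamma(x-x_0)=0$, so $\lambda(x)\equiv2\pmod4$. Thus $\lambda(x)$ is always even, and the formula holds in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Put $\Gamma'=\Gamma\cap\Sp_{2g}(\ZZ,2)$ and $n=[\Gamma:\Gamma']$.

(1) By Proposition~\ref{prop: boundary}, the class $\eps$ vanishes in $H_1(\Mod(S,\Gamma'))$. It therefore vanishes in $H_1(\Mod(S,\Gamma))$.

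(2) We first show that $4d_\Gamma=0$, for any $\Gamma$. The map $\kappa$ induces a homomorphism $\Mod(S,\Gamma)\to U_\Gamma$ that restricts to $2\tau$ on $\II(S)$. So for $x\in H_2(\Gamma)$, the class $2d_\Gamma(x)$ lies in the kernel of $\tau\colon H_1(\II(S))_\Gamma\to U_\Gamma$. Coinvariants are right exact, so this kernel is a quotient of $B_2(S)$ and is annihilated by $2$. Hence $4d_\Gamma(x)=0$.

Now let $n$ be odd. By transfer, $nx$ lies in the image of $H_2(\Gamma')\to H_2(\Gamma)$. Comparing the five-term sequences of $\Gamma'$ and $\Gamma$ and using Proposition~\ref{prop: boundary}, we get $n\,d_\Gamma(x)\in\{0,\eps\}$. As $n$ is invertible modulo $4$, it follows that $d_\Gamma(x)\in\{0,\eps\}$. By part (1), the image of $d_\Gamma$ is generated by $\eps$.

It remains to see that $\eps\ne0$ in $H_1(\II(S))_\Gamma$. The formula $w\mapsto\sum_{\gamma\in\Gamma/\Gamma'}\gamma\cdot w$ defines a homomorphism $H_1(\II(S))_\Gamma\to H_1(\II(S))_{\Gamma'}$. It sends the invariant class $\eps$ to $n\eps=\eps$, which is nonzero by Lemma~\ref{lem: coinvariants}. The exact sequence now follows from \eqref{eq: five term}.

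(3) By part (2) and Lemma~\ref{lem: coinvariants}, the kernel of $\rho_*\colon H_1(\Mod(S,\Gamma))\to H_1(\Gamma)$ is
\[\bigl(U_\Gamma\times_{U/2U}B_3(S)\bigr)/\langle\eps\rangle.\]
On this group $k_\Gamma$ is the projection to $U_\Gamma$, which is surjective with kernel $B_2(S)/\langle1\rangle$. We obtain an exact sequence
\begin{equation}\label{eq: main sequence}
0\to B_2(S)/\langle1\rangle\to H_1(\Mod(S,\Gamma))\xrightarrow{(\rho_*,\,k_\Gamma)}H_1(\Gamma)\oplus U_\Gamma\to0.
\end{equation}
All the maps $k_\Gamma$ come from the single map $\kappa$. So \eqref{eq: main sequence} maps to the corresponding sequence for $\Sp_{2g}(\ZZ,2)$, by the identity on the left-hand terms. For such a map of short exact sequences, the right-hand square is a pullback.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: residual}]
Let $G=\Mod(S)/[\II(S),\II(S)]$, and let $A=H_1(\II(S))$, a normal abelian subgroup of $G$. Let $N\vartriangleleft G$ have finite index. The preimage of $NA$ in $\Mod(S)$ equals $\Mod(S,\Gamma)$ for some finite-index $\Gamma$, and it maps onto the abelian group $NA/N\cong A/(A\cap N)$. By Theorem~\ref{thm: general}(1), the class $\eps$ vanishes in this quotient. So $\eps\in N$, and hence $\eps$ lies in every finite-index subgroup of $G$.

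Conversely, an element of $G\setminus A$ survives in some $\Sp_{2g}(\ZZ/L\ZZ)$. Let $w\in A\setminus\{0,\eps\}$. If $\tau(w)=0$, take $L=2$. Otherwise take an even $L$ with $\tau(w)\notin LU$. By \eqref{eq: main sequence} and Lemma~\ref{lem: coinvariants}, the class $w$ is nonzero in the finite group $H_1(\Mod(S,L))$. The commutator subgroup of $\Mod(S,L)$ then gives a finite-index subgroup of $G$ that does not contain $w$.

Finally, the image in $G$ of a finite-index subgroup of $\Mod(S_g)$ contains $\eps$. So that subgroup contains an element $f\in\II(S_g)$ with $\sigma(f)=1$.
\end{proof}

\section{The abelianization of $\Mod(S,L)$}

Let $L$ be even, and put
\[C_L=H_1(\Sp_{2g}(\ZZ,L))\oplus U/LU.\]
By \eqref{eq: H1 Sp} and \eqref{eq: ranks},
\begin{equation}\label{eq: CL}
C_L\cong(\ZZ/L\ZZ)^{u+2g^2-g}\oplus(\ZZ/2L\ZZ)^{2g}.
\end{equation}
By Lemma~\ref{lem: coinvariants}, the sequence \eqref{eq: main sequence} becomes
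\begin{equation}\label{eq: level sequence}
0\to B_2(S)/\langle1\rangle\to H_1(\Mod(S,L))\to C_L\to0.
\end{equation}
Only the extension problem remains, and Theorem~\ref{thm: general}(3) reduces it to a statement about level $2$.

\begin{lemma}\label{lem: exponent}
Let $g\ge3$. The image of $\Mod(S,4)$ in $H_1(\Mod(S,2))$ is annihilated by $4$.
\end{lemma}
\begin{proof}
By Mennicke's theorem, $\Mod(S,4)$ is generated by $\II(S)$ and the elements $T_\alpha^4$ with $\alpha$ nonseparating. The image of $\II(S)$ is a quotient of $H_1(\II(S))_{\Sp_{2g}(\ZZ,2)}$, which is $B_3(S)$ by Lemma~\ref{lem: coinvariants}. So this image is annihilated by $2$. The group $H_1(\Mod(S,2))$ is a quotient of $H_1(\Mod(S_g^1,2))$, so it is annihilated by $8$ by (S2). The class of $T_\alpha^4$ is twice the class of $T_\alpha^2\in\Mod(S,2)$, and is therefore annihilated by $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: level}]
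Let $4\mid L$. Let $c$ be a generator of one of the cyclic summands in \eqref{eq: CL}, of order $n\in\{L,2L\}$, and let $\tilde c\in H_1(\Mod(S,L))$ be any lift of $c$. Then $n\tilde c$ maps to zero in $C_L$. Since $4\mid n$ and $\Mod(S,L)\le\Mod(S,4)$, it also maps to zero in $H_1(\Mod(S,2))$ by Lemma~\ref{lem: exponent}. By Theorem~\ref{thm: general}(3), the map
\[H_1(\Mod(S,L))\to C_L\oplus H_1(\Mod(S,2))\]
is injective, so $n\tilde c=0$. The chosen lifts thus define a splitting of \eqref{eq: level sequence}. The stated decomposition follows from \eqref{eq: ranks} and \eqref{eq: CL}. Restricting the splitting to the summand $H_1(\Sp_{2g}(\ZZ,L))$ of $C_L$ proves the last assertion.
\end{proof}

\begin{remark}\label{rmk: 2 mod 4}
Let $L=2n$ with $n$ odd. The $2$-group $H_1(\Sp_{2g}(\ZZ,2))$ is generated by the classes of the conjugates of $T_{a_1}^2$, hence also by their $n$-th multiples. So $C_L\to C_2$ is surjective, and by \eqref{eq: CL} it is an isomorphism on $2$-primary parts. Theorem~\ref{thm: general}(3) gives
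\[H_1(\Mod(S,L))\cong H_1(\Mod(S,2))\oplus(\ZZ/n\ZZ)^{u+2g^2+g}\qquad\text{for all }g\ge3.\]
Thus these levels, treated in \cite{Picard} for $g\ge5$, are now also covered in genus $3$ and $4$. For $S=S_g^1$ this group has an element of order $8$ by (S2). The kernel and the target of its surjection onto $H_1(\Sp_{2g}(\ZZ,L))$ have no such element, so that surjection does not split.
\end{remark}

\section{The Picard group of $\mathcal M_g(L)$}

For $L\ge3$, the spaces $\mathcal M_g(L)$ and $\mathcal A_g(L)$ are smooth quasiprojective varieties. They are aspherical, with fundamental groups $\Mod(S_g,L)$ and $\Sp_{2g}(\ZZ,L)$. We need the rank of their second cohomology, which is given by theorems of Putman \cite{PutmanH2} and Borel \cite{Borel} respectively (see also \cite[\S1]{Picard}):
\begin{equation}\label{eq: rank one}
H^2(\Mod(S_g,L);\QQ)\cong\QQ\quad(g\ge5),\qquad H^2(\Sp_{2g}(\ZZ,L);\QQ)\cong\QQ\quad(g\ge4).
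\end{equation}
The following lemma is standard. Its first assertion was used for moduli spaces by Hain \cite{Hain}.

\begin{lemma}\label{lem: Pic}
Let $X$ be a smooth connected quasiprojective complex variety with $H^1(X;\QQ)=0$. Then $c_1\colon\Pic(X)\to H^2(X;\ZZ)$ is injective, and its cokernel is torsion-free.
\end{lemma}
\begin{proof}
Let $\overline X$ be a smooth projective compactification of $X$ whose boundary is a divisor. The group $H^1(\overline X;\QQ)$ injects into $H^1(X;\QQ)=0$, so $c_1$ is injective on $\Pic(\overline X)$. The restriction $\Pic(\overline X)\to\Pic(X)$ is surjective. Its kernel is generated by the boundary components, and their classes generate the kernel of $H^2(\overline X;\ZZ)\to H^2(X;\ZZ)$. Hence $c_1$ is injective on $\Pic(X)$.

For $n\ge1$, the Kummer sequence and the comparison of \'etale with singular cohomology give an exact sequence
\[H^1(X;\ZZ/n\ZZ)\to\Pic(X)\xrightarrow{\ n\ }\Pic(X)\xrightarrow{\ c_1\bmod n\ }H^2(X;\ZZ/n\ZZ),\]
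in which the first map followed by $c_1$ is the Bockstein, up to sign. Suppose that $ny=c_1(\mathcal L)$ with $y\in H^2(X;\ZZ)$. By exactness, $\mathcal L\cong\mathcal N^{\otimes n}$ for some line bundle $\mathcal N$. The class $y-c_1(\mathcal N)$ is annihilated by $n$, so it lies in the image of the Bockstein and hence in the image of $c_1$. Therefore $y$ lies in the image of $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: Picard}]
Let $\Gamma\le\Sp_{2g}(\ZZ,2)$ have finite index. Proposition~\ref{prop: boundary} gives $\lambda(H_2(\Gamma))=2\ZZ$. By \eqref{eq: five term}, the image of $H_2(\Mod(S,\Gamma))$ in $H_2(\Gamma)$ is $\ker d_\Gamma$. Since $\eps$ is nonzero in $H_1(\II(S))_\Gamma$, the same proposition shows that
\[\ker d_\Gamma=\{x\in H_2(\Gamma):\lambda(x)\in4\ZZ\}.\]
Hence $\lambda(H_2(\Mod(S,\Gamma)))=4\ZZ$.

Now let $4\mid L$, and let $X$ be $\mathcal M_g(L)$ with $g\ge5$ or $\mathcal A_g(L)$ with $g\ge4$. The group $H_1(X)$ is finite, so Lemma~\ref{lem: Pic} applies. The class $\lambda$ is the first Chern class of an algebraic line bundle, and it has infinite order by the previous paragraph. By \eqref{eq: rank one}, the cokernel of $c_1$ is a torsion group. It is also torsion-free, so $c_1$ is an isomorphism.

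The universal coefficient theorem gives a split exact sequence
\[0\to\operatorname{Ext}(H_1(X),\ZZ)\to H^2(X;\ZZ)\to\Hom(H_2(X),\ZZ)\to0.\]
Its first term is isomorphic to the finite group $H_1(X)$, and its last term is infinite cyclic by \eqref{eq: rank one}. The homomorphism $\lambda\colon H_2(X)\to\ZZ$ has image $4\ZZ$ for $X=\mathcal M_g(L)$ and $2\ZZ$ for $X=\mathcal A_g(L)$. It is therefore four times a generator of the last term in the first case, and twice a generator in the second.
\end{proof}

\end{document}
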